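\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}

\def\RR{\mathbb R}
\def\ZZ{\mathbb Z}
\def\QQ{\mathbb Q}
\def\KK{\mathbb K}
\def\PP{\mathbb P}
\def\cO{\mathcal O}
\def\cG{\mathcal G}
\def\cE{\mathcal E}
\def\fa{\mathfrak a}
\def\fb{\mathfrak b}
\def\fg{\mathfrak g}
\def\fm{\mathfrak m}
\def\fn{\mathfrak n}
\def\fz{\mathfrak z}
\def\tE{\widetilde E}
\DeclareMathOperator{\Fr}{Fr}
\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Hess}{Hess}
\DeclareMathOperator{\ad}{ad}

\begin{document}
\title{Amenable ends of properly convex real-projective manifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $E$ be an end of an irreducible, properly convex $n$-manifold $M$ whose holonomy is amenable and of infinite index in $\pi_1M$. Then $E$ is the end of a cusp with compact, strictly convex boundary, unless $n\in\{5,8,14,26\}$ and $M$ is an arithmetic locally symmetric manifold. If the holonomy is virtually nilpotent, then $E$ is a generalized cusp. The cusps fall into three explicit families, and there are non-nilpotent ones in every dimension $n\ge4$.
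\end{abstract}
\maketitle

A \emph{solvable cusp} is a properly convex manifold $Q\cong\partial Q\times[0,\infty)$ such that $\partial Q$ is compact and contains no line segment, and $\pi_1Q$ is virtually solvable. If $\pi_1Q$ is virtually nilpotent, then $Q$ is a \emph{generalized cusp}.

Generalized cusps are due to Cooper, Long and Tillmann \cite{CLT}. Ballas, Cooper and Leitner \cite{BCL} classified them and found that their groups are virtually abelian. Cooper and Tillmann \cite{CT} gave an algebraic criterion for an end of an irreducible properly convex $n$-manifold to be a generalized cusp: it should be $\pi_1$-injective, with group virtually $\ZZ^{n-1}$. Choi \cite{Choi} studies radial and totally geodesic ends under conditions on eigenvalues. Fl\'echelles \cite{Fl} proposed allowing solvable groups, and gave a $6$-dimensional example whose cross-section is not compact. Here the hypotheses of \cite{CT} on injectivity and rank are removed, and abelian is replaced by amenable.

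Throughout, $n\ge2$ and $M=\Omega/\Gamma$ with $\Omega$ open. A \emph{proper cone} is a non-empty open convex cone whose closure contains no line. We write $C\subset V=\RR^{n+1}$ for a proper cone over $\Omega$, and lift $\Gamma$ to $\SL^\pm V$ preserving $C$. The domain $\Omega$ is \emph{reducible} if $C$ is a direct sum of two proper cones, and \emph{conical} if one of these can be taken to be a ray. It is \emph{symmetric} if $C$ is homogeneous and self-dual. The irreducible symmetric domains of rank $2$ are the ellipsoids. Those of rank $3$ are the domains $\Omega_\KK$ of positive definite Hermitian $3\times3$ matrices over $\KK=\RR,\mathbb C,\mathbb H,\mathbb O$, of dimensions $5,8,14,26$; see \cite{FK}.

An \emph{end} of $M$ is a connected, non-compact $n$-submanifold $E$ that is closed in $M$ and has compact boundary. Its \emph{holonomy} is the image of $\pi_1E$ in $\Gamma$. Two ends are \emph{equivalent} if they agree outside a compact set. We call $E$ \emph{cuspidal} if some equivalent end is projectively isomorphic to an end of a solvable cusp.

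\begin{theorem}[amenable ends]\label{main}
Let $E$ be an end of a properly convex $n$-manifold $M=\Omega/\Gamma$, with $\Omega$ not conical. Suppose the holonomy $H$ of $E$ is amenable and $|\Gamma:H|=\infty$. Then exactly one of the following holds.
\begin{enumerate}
\item $E$ is cuspidal.
\item $\Omega$ is symmetric and is not an ellipsoid.
\end{enumerate}
In case (2) each irreducible factor of $\Omega$ has rank $2$ or $3$. If in addition $\Omega$ is irreducible, then $\Omega=\Omega_\KK$ and $\Gamma$ is an arithmetic lattice.
\end{theorem}

The index condition is automatic when $\pi_1M$ is not amenable. Some such condition is needed, in \cite{CT} as well, to exclude the flaring end of the quotient of hyperbolic space by a parabolic $\ZZ^{n-1}$.

\begin{theorem}[nilpotent ends]\label{nil}
In (\ref{main}), suppose $H$ is virtually nilpotent, or $n\le3$. Then $H$ is virtually $\ZZ^{n-1}$, and $E$ is equivalent to a generalized cusp contained in $M$.
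\end{theorem}

\begin{theorem}[three families]\label{families}
The holonomy of a solvable cusp acts freely, properly and cocompactly on a hypersurface that is given in an affine chart by one of the equations
\begin{align*}
\textup{(I)}\quad& y=|z|^2+\sum_{j=1}^r\Big(\frac{|v_j-R_j(u_j)^*z|^2}{x_j-|u_j|^2}-a_j\log(x_j-|u_j|^2)\Big),&&x_j>|u_j|^2,\\
\textup{(II)}\quad& \prod_{j=1}^r(x_j-|u_j|^2)^{a_j}=1,&&x_j>|u_j|^2,\\
\textup{(III)}\quad& y=\sum_{j=1}^r\frac{|v_j|^2}{x_j}-\prod_{j=1}^rx_j^{a_j},&&x_j>0.
\end{align*}
Here $u_j,v_j\in\RR^{d_j}$, $z\in\RR^m$ and $a_j>0$. In \textup{(I)} the maps $(u,v)\mapsto R_j(u)v\in\RR^m$ are bilinear, satisfy $|R_j(u)v|=|u||v|$, and have pairwise orthogonal images. In \textup{(II)} and \textup{(III)}, $r\ge2$ and $\sum a_j=1$. In \textup{(III)} every $d_j\ge1$.

The holonomy has a finite index subgroup whose commutator subgroup is nilpotent of class at most $2$. In (\ref{main})(1) the cusp can be chosen inside $M$, except possibly in type \textup{III}.
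\end{theorem}

When all $d_j=0$ these are the hypersurfaces of \cite{BCL}. We do not determine which of the other parameter values admit a cocompact group. The next result shows that the exceptions above are real.

\begin{theorem}[sharpness]\label{sharp}\
\begin{enumerate}
\item For every $n\ge4$ there is a solvable cusp of dimension $n$ whose group is not virtually nilpotent.
\item The holonomy of every solvable cusp is the holonomy of an end of an irreducible properly convex manifold with non-amenable fundamental group.
\item There is such a manifold of dimension $4$ with a cuspidal end that is not equivalent to a solvable cusp inside the manifold.
\item Case (2) of (\ref{main}) occurs for each of the four domains $\Omega_\KK$.
\end{enumerate}
\end{theorem}

\emph{Sketch proof of (\ref{main}).} As in \cite{CLT,CT}, we replace $H$ by a connected group whose orbits are hypersurfaces, and look at it from a fixed point $p\in\Fr\Omega$. In general no radial flow commutes with this group. Instead, we show that it is, up to a cocycle, of codimension one in the triangular group of a homogeneous cone. Vinberg's theory describes that cone by a partially ordered set, and the presence of a lattice forces every chain to have at most three elements. The orbits can then be written down. If there is a strictly convex orbit, we get a cusp. Otherwise recurrence along flats gives $\Omega$ a continuous symmetry. The translates of the end are disjoint, which makes $\Gamma$ act semisimply, and it follows that $\Omega$ is symmetric.\qed

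\section{The hull of an amenable end}

We do not distinguish a subset of projective space from the cone over it. In Sections 1--3 we assume that $H\subset\SL^\pm V$ is discrete, torsion free and amenable, that it preserves $C$, and that $\Omega/H$ has at least two topological ends.

This holds for the interior of a solvable cusp. It also holds in (\ref{main}). Indeed, let $\tE\subset\Omega$ be the component of the preimage of $E$ with stabilizer $H$. Then
\begin{equation}\label{disj}
\gamma\tE\cap\tE=\emptyset\qquad\text{for }\gamma\in\Gamma\setminus H,
\end{equation}
so the preimage of $E$ in $\Omega/H$ has more than one component, each non-compact, and one of them is a copy of $E$.

A group is \emph{triangular} if it is connected and conjugate into the real upper-triangular group. The following is a version of the syndetic hull of Fried and Goldman \cite{FG}.

\begin{lemma}\label{hull}
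There are a finite index subgroup $\Lambda\vartriangleleft H$ and a closed, connected, solvable group $S=K\ltimes T$ such that:
\begin{enumerate}
\item $\Lambda$ is a cocompact lattice in $S$, and its finite index subgroups are Zariski dense in $S$;
\item $K$ is a compact torus, $T$ is triangular of dimension $n-1$, and $H$ normalizes $S$ and $T$;
\item there is a connected unipotent group $N$ with $[S,S]\subset N\subset T$ in which $\Lambda\cap N$ is a lattice;
\item $\Omega/\Lambda$ has exactly two topological ends, and $H$ preserves each.
\end{enumerate}
\end{lemma}
\begin{proof}
By the Tits alternative $H$ is virtually solvable. Let $\mathbf H$ be the identity component of the real points of its Zariski closure, and $\Lambda=H\cap\mathbf H$. Then $\mathbf H=K\ltimes\mathbf H_+$, where $K$ is a compact torus and $\mathbf H_+$ is the triangular group of elements with positive eigenvalues. The discrete group $[\Lambda,\Lambda]$ is Zariski dense in the unipotent group $N=[\mathbf H,\mathbf H]$, so it is cocompact there \cite[Ch.~II]{Rag}. Hence $\Lambda$ has discrete image in the vector group $\mathbf H/KN$. Let $S$ be the preimage of the span of this image, and $T=S\cap\mathbf H_+$.

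The closed aspherical manifold $\Lambda\backslash S/K$ has dimension $\dim T$ and is homotopy equivalent to $X=\Omega/\Lambda$. Now $H_k(X;\ZZ_2)=0$ for $k\ge n$, and the number of ends of $X$ is at most
$$1+\dim H^1_c(X;\ZZ_2)=1+\dim H_{n-1}(X;\ZZ_2).$$
So $\dim T=n-1$ and $X$ has two ends. They are not exchanged by $H$, since $\Omega/H$ has two ends.
\end{proof}

\begin{lemma}\label{orbit}
Let $W$ be a subquotient of the $S$-module $V$ or $V^*$.
\begin{enumerate}
\item A non-zero, closed, $\Lambda$-invariant convex cone in $W$ that contains no line contains an eigenvector of $S$.
\item A non-empty, open, $\Lambda$-invariant convex cone $A\subset W$ contains an $S$-orbit.
\end{enumerate}
\end{lemma}
\begin{proof}
(1) By Perron--Frobenius and induction on dimension, an abelian group preserving such a cone has an eigenvector in it. If the group is unipotent, the vector is fixed. Apply this up a central series of $\Lambda\cap N$, passing each time to the subcone of fixed vectors. On the last subcone $\Lambda$ acts as an abelian group. An eigenvector of $\Lambda$ is one of $S$, by Zariski density.

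(2) Induct on $\dim W$, the case $W=0$ being trivial. The largest subspace of $\overline A$ is $S$-invariant, so we may assume it is zero. By (1) there is an eigenvector $p\in\overline A$. By induction there is $x$ with $Sx\subset A+\RR p$. The open sets $\{g\in S:g(x+rp)\in A\}$ are $\Lambda$-invariant, increase with $r$, and cover $S$. Since $\Lambda\backslash S$ is compact, one of them is $S$.
\end{proof}

Let $C^-=\bigcap_{g\in S}gC$, and let $C^+$ be the convex hull of $\bigcup_{g\in S}gC$. Apply (\ref{orbit}) to $C$ and to its dual, and use compactness of $\Lambda\backslash S$. This shows that $C^-\subset C\subset C^+$ are proper cones. Both $C^\pm$ are invariant under $S$ and $H$.

Put $G=T\times\RR_+$, where $\RR_+$ acts by scalars, and let $\fg$ be its Lie algebra. Then $\dim G=n$. The group $G$ is unimodular, since $T$ is normal in $S$ and $S$ has a lattice. The automorphism group of a proper cone acts properly on it, so $G$ acts freely on each proper cone that it preserves. If $x$ lies in a proper cone, then $cx\pm v$ lie in the cone for some $c$ and all unit vectors $v$. Hence
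\begin{equation}\label{norm}
\|g\|\asymp|gx|\qquad\text{for automorphisms $g$ of that cone.}
\end{equation}

We first treat the diagonal case. The recurrence argument at the start of the proof is taken from \cite{CT}.

\begin{proposition}\label{diag}
Suppose $G$ is diagonalizable and $\Omega$ is not conical. Then $\Lambda$ is abelian, and $H$ acts freely, properly and cocompactly on a hypersurface \textup{(II)} with all $d_j=0$. In the situation of (\ref{main}), $E$ is equivalent to a generalized cusp in $M$.
\end{proposition}
\begin{proof}
The connected group $K$ preserves the weight spaces of $G$, so $S$ is abelian. In suitable coordinates $x_0,\dots,x_n$, the group $G$ consists of the positive diagonal matrices with $\prod g_j^{s_j}=1$, where $\sum s_j=0$. Let $\pi_j$ be the projection to the $j$th axis.

Suppose $s_j=0$, so that $\exp(r\pi_j)\in G$. As $S/\Lambda$ is a compact group, $\exp(r\pi_j)$ returns arbitrarily close to $\Lambda\times\RR_+$, both as $r\to\infty$ and as $r\to-\infty$. So $\pi_j$ and $1-\pi_j$ map $C$ into $\overline C$, and $\Omega$ is conical. Thus no $s_j$ vanishes.

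Suppose another coefficient has the same sign as $s_j$. Then some element of $\fg$ has its $j$th entry strictly largest, so $\pi_j$ preserves $\overline{C^\pm}$. After a change of sign, $x_j>0$ on $C$ and the positive $j$th axis lies in $\overline C$. This cannot hold for all $j$, since $\Omega$ is not a simplex. So we may assume that $s_0=-1$ and $s_j>0$ for $j\ge1$, and then it holds for all $j\ge1$.

Let $\Delta=\{x_0=0,\ x_1,\dots,x_n>0\}\subset\overline C$, let $\chi=\prod_{j\ge1}x_j^{s_j}$, and let $t=x_0/\chi$. Then $C=\{\omega_-<t<\omega_+\}$, for $\Lambda$-invariant functions $\omega_-\le0\le\omega_+$ on $\PP\Delta$. The functions $|\omega_\pm|\chi$ are concave. So each $|\omega_\pm|$ is identically $0$, identically $\infty$, or continuous and positive; and $\PP\Delta/\Lambda$ is compact. The group $H$ permutes the axes and preserves the relation between the weights, so it multiplies $t$ by a character that is trivial on $\Lambda$. By (\ref{hull})(4) it preserves $t$. The required hypersurface is $\{t=1\}$.

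We may assume $\tE/\Lambda$ is a neighborhood of the end $t\to\omega_+$. If $\omega_+=0$, then $\{-\epsilon\le t<0\}/H$ is the required cusp, for small $\epsilon$. Otherwise put
$$F=C\cap\{x_0\ge0\},\qquad\Sigma=\Fr C\cap\{x_0>0\}.$$
Near each point of $\Sigma$ the sets $C$ and $\tE$ agree. So if $\gamma\in\Gamma\setminus H$, then $\gamma\Sigma\subset\{x_0\le0\}$ by \eqref{disj}. Every interior point of $F$ lies on a segment with endpoints in $\Sigma$, so $F$ and $\gamma F$ have disjoint interiors. In particular $\omega_-<0$. If $F$ met $\gamma F$, these two half-spaces of $C$ would have the same boundary, leaving no room for a third translate. So $F/H$ embeds in $M$.

For small $\epsilon$, the map from $(C\cap\{t\ge-\epsilon\})/H$ to $M$ is proper and locally injective. It is injective on $F/H$, and $\PP\Delta/H$ is compact. So it is injective once $\epsilon$ is small enough, and its image is the required cusp.
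\end{proof}

\section{A normal form}

In this section and the next, $G$ is not diagonalizable.

\begin{lemma}\label{choosep}
There is an eigenvector $p\in\overline C$ of $S$ such that $\RR p$ has no $G$-invariant complement.
\end{lemma}
\begin{proof}
Let $W\subsetneq V^*$ be the span of the eigenvectors of $G$. It is $S$-invariant. If its annihilator meets $\overline C\setminus0$, choose $p$ there using (\ref{orbit}). An invariant complement would be the kernel of an element of $W$, which is impossible.

Otherwise $W$ contains a point $\phi$ of the open dual cone of $C^-$. Since $G$ acts freely on that cone, $\dim W=n$ and $G$ acts faithfully on $W$. So $G$ is abelian and has $n$ independent weights. One of them, $\lambda$, has a $2$-dimensional generalized weight space, on which a generic $X\in\fg$ has a non-trivial Jordan block. Choose such an $X$ with $\lambda(X)$ its largest eigenvalue. Then $\|e^{rX}\|/|e^{rX}\phi|\to\infty$ as $r\to\infty$, contrary to \eqref{norm}.
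\end{proof}

Fix $p$, and write $\bar x$ for the image of $x$ in $V/\RR p$.

\begin{lemma}\label{trans}
The image $D$ of $C$ in $V/\RR p$ is a single orbit, on which $G$ acts freely. The same holds for every $\Lambda$-invariant proper cone whose closure contains $p$.
\end{lemma}
\begin{proof}
Suppose $0\ne X\in\fg$ and $X\bar x=0$ with $x\in C^+$. Then $e^{rX}$ acts freely on the half-line $(x+\RR p)\cap C^+$, and fixes its endpoint. So we may scale $X$ to get $Xp=p$. By \eqref{norm}, $e^{rX}$ is bounded for $r\le0$, and $e^{-r}e^{rX}$ is bounded for $r\ge0$. Thus the eigenvalues of $X$ lie in $[0,1]$.

The map $Y\mapsto Y\bar x$ embeds $\fg/\RR X$ in $V/\RR p$ and intertwines $\ad X$ with $X$. So the eigenvalues of $\ad X$ are non-negative, and by unimodularity they vanish. It follows that $G$ preserves the generalized eigenspaces of $X$, and that the space $V_1$ for the eigenvalue $1$ has dimension at most $2$. By (\ref{choosep}) the dimension is $2$. The projection $\lim_{r\to\infty}e^{-r}e^{rX}$ onto $V_1$ preserves $\overline{C^+}$, so $V_1\cap\overline{C^+}$ is a $2$-dimensional sector. Its edges are $G$-invariant, and this again contradicts (\ref{choosep}).

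So all orbits in the image of $C^+$ are open. This image is convex, so it is one orbit, and the action is free. It equals the image of $C^-$, and hence that of $C$. The argument applies equally to any other cone as in the statement.
\end{proof}

Put $\cO=C+\RR p$. Let $L$ be the largest subspace of $\overline\cO$, and let $\fz=\Hom(V/L,\RR p)\subset\operatorname{End}V$. The next proof is modelled on the inductive step in \cite[Ch.~II]{V1}.

\begin{lemma}\label{homog}
There is a linear map $\beta:\fg\to\fz$ such that $X\mapsto X-\beta(X)$ is an isomorphism onto a Lie algebra $\fg^\circ$, with the following properties.
\begin{enumerate}
\item $\fg^\circ$ is an ideal in $\fb=\fg^\circ\oplus\RR h$, the Lie algebra of a triangular group $B$ that preserves $\RR p$.
\item $B$ acts simply transitively on a proper cone $C_0$ with $C_0+\RR p=\cO$.
\item $hV=L$, and $he=hp=p$ for some $e\in C_0$.
\item The $\frac12$-eigenspace $\fg_1$ of $\ad h$ in $\fb$ lies in $\ker\beta$ and commutes with $\fz$.
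\end{enumerate}
\end{lemma}
\begin{proof}
The group $G$ is transitive on the proper cone $C'=\cO/L$. Let $G_1$ be the kernel of this action, and $\fg_1$ its Lie algebra. A bounded triangular group is trivial, so $G_1$ is the stabilizer of every point of $C'$. It therefore acts simply transitively on each fibre of $D\to C'$. These fibres are affine spaces over $L/\RR p$.

We claim $G_1$ is unipotent. Let $X\in\fg_1$ with $Xp=\mu p$; we may assume $\mu\ge0$. The largest and smallest eigenvalues of $X$ have eigenvectors in the closed dual cone of $C^+$. Such a functional is either non-zero on $p$, or non-negative on $\cO$ and hence zero on $L$. So all eigenvalues lie in $[0,\mu]$.

The semisimple part $X_s$ vanishes on $V/L$, so it kills some $\bar x\in D$. The isomorphism $\fg_1\to L/\RR p$ given by $Y\mapsto Y\bar x$ intertwines $\ad X_s$ with $X_s$, and $\ad X_s$ vanishes on $\fg/\fg_1$. By unimodularity $X_s$ vanishes on $L/\RR p$ and commutes with $\fg$. If $\mu>0$, then $\ker X_s$ is an invariant complement to $\RR p$. So $\mu=0$, and the claim follows.

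The set $\cO\cap\Fr C^+$ is an orbit of $G$, and is the graph of a smooth convex function on $D$. Let $f_a$ be its restriction to the fibre over $a\in C'$. The form $\Hess f_a$ is $G_1$-invariant, so it has constant determinant. The epigraph contains no line, so the image of $df_a$ has interior, and the determinant is positive. By the theorem of J\"orgens, Calabi and Pogorelov \cite{Pog}, an entire convex function with constant positive Hessian determinant is quadratic. So $G_1$ acts on the fibre by unipotent Euclidean isometries, that is, by translations. Each $Y\in\fg_1$ is tangent to the graph, and differentiating this condition along the fibre gives
$$Yw=\Hess f_a(Y\bar x,\bar w)\,p\qquad(w\in L).$$
Thus $\fg_1\times L/\RR p\to\RR p$ is a perfect pairing.

Choose a complement $L'$ to $\RR p$ in $L$. Then $W=\{x:\fg_1x\subset L'\}$ is a complement to $L'$ in $V$, and contains $p$. Write $W=V'\oplus\RR p$, and identify $V'$ with $V/L$. In coordinates $(a,y,c)$ on $V'\oplus L'\oplus\RR p$, the algebra $\fg_1\cong L'^*$ acts by
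$$\eta\cdot(a,y,c)=(0,\,Q_a\eta,\,\eta(y)).$$
Here $Q_a$ is linear in $a$, and equals $(\Hess f_a)^{-1}$ for $a\in C'$.

Since $G_1$ is simply transitive on the choices of $L'$, we have $G=G_1\rtimes G'$, where $G'$ is the stabilizer of $L'$. The group $G'$ preserves $W$. For $X$ in its Lie algebra, let $\beta(X)$ be the block $V'\to\RR p$ of $X$; and put $\beta=0$ on $\fg_1$. As $\fz$ commutes with $\fg_1$, the map $X\mapsto X-\beta(X)$ is a homomorphism. It is injective because it does not change the action on $D$. Finally put $h(a,y,c)=(0,y/2,c)$ and
$$C_0=\{(a,y,c):\ a\in C',\ c>\tfrac12Q_a^{-1}(y,y)\}.$$
This cone is convex, because $\frac12Q_a^{-1}(y,y)=\sup_\eta\big(\eta(y)-\frac12Q_a(\eta,\eta)\big)$, and it contains no line. Each $G_1$-orbit in $C_0$ meets $\{y=0\}$ once. The block diagonal part of $G'$, together with $\exp\RR h$, is simply transitive on that slice. Take $e=(a,0,1)$ with $a\in C'$.
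\end{proof}

We use Vinberg's normal decomposition \cite[Ch.~II]{V1}, which applies to any triangular group acting simply transitively on a proper cone with base point $e$. It provides a finite ordered set $P$ and decompositions
$$\fb=\fa\oplus\fn,\qquad\fa=\bigoplus_{i\in P}\RR h_i,\qquad\fn=\bigoplus_{i<j}\fn_{ij},\qquad V=\bigoplus_i\RR e_i\oplus\bigoplus_{i<j}V_{ij}.$$
Here $\fa$ is abelian, $\sum h_i$ is the identity, and $e_i=h_ie$. The map $Y\mapsto Ye_i$ is an isomorphism $\fn_{ij}\to V_{ij}$. If $(\lambda_i)$ is the basis dual to $(h_i)$, then $\fa$ acts on $e_i$, $V_{ij}$ and $\fn_{ij}$ with weights
$$\lambda_i,\qquad\tfrac12(\lambda_i+\lambda_j),\qquad\tfrac12(\lambda_j-\lambda_i).$$
Each $\fn_{ij}$ has a Euclidean norm with $Y^2e_i=2|Y|^2e_j$. We write $x_i$ for the coefficient of $e_i$ in $x\in V$.

If $Y\in\fn_{ij}$ and $Y'\in\fn_{jk}$, then $Z=[Y',Y]$ commutes with both, and $Y'e_i=0$. So $Y'^2Y^2e_i=2Z^2e_i$, that is,
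\begin{equation}\label{mult}
|[Y',Y]|=|Y||Y'|.
\end{equation}
Hence the relation $i\prec j$, defined by $\fn_{ij}\ne0$, is a partial order. The words \emph{maximal}, \emph{minimal} and \emph{isolated} refer to this order.

The vectors killed by $\fn$ are spanned by the $e_j$ with $j$ maximal. The functionals vanishing on $\fn V$ are spanned by the $x_i$ with $i$ minimal. So $p$ is a multiple of $e_\infty$, for a maximal index that we call $\infty$. By (\ref{homog}) we get $h=h_\infty$, $p=e_\infty$ and $\fg_1=\bigoplus_i\fn_{i\infty}$. Moreover
$$\fg^\circ=\ker s\oplus\fn,\qquad\text{where}\quad s=\sum s_i\lambda_i\in\fa^*,\quad s_\infty=1,\quad\sum s_i=0.$$
Put $P_\pm=\{i:\pm s_i>0\}$.

\begin{lemma}\label{poset}
Suppose $\fn\ne0$. Then $s$ is a positive multiple of $\sum\dim\fn_{ij}\,(\lambda_j-\lambda_i)$. The set $P_+$ consists of the non-isolated maximal indices, and $P_-$ of the non-isolated minimal ones. Every chain has at most three elements.
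\end{lemma}
\begin{proof}
By unimodularity the displayed sum vanishes on $\ker s$, so it is a multiple of $s$. Its coefficient is positive at non-isolated maximal indices, negative at non-isolated minimal ones, and zero at isolated ones. Since $s_\infty=1$, the multiple is positive.

Let $\fm\subset\fn$ be the image in $\fg^\circ$ of the Lie algebra of $N$. It contains every $\fn_{ij}$ whose root is not proportional to $s$. If a root is proportional to $s$, then $s=\lambda_\infty-\lambda_i$ with $i$ minimal, and $\fn_{i\infty}$ is central in $\fn$. So the lower central series satisfy $\fn^{(k)}=\fm^{(k)}$ for $k\ge2$. The group $\Lambda$ normalizes a lattice in each term of the lower central series of $N$ \cite[Ch.~II]{Rag}. So $\Lambda$, and hence $S$, preserves volume on each term. Thus, for every $k$, the sum of the roots in $\fn^{(k)}$, with multiplicity, is a multiple of $s$.

By \eqref{mult}, $\fn^{(k)}$ meets $\fn_{ij}$ non-trivially exactly when there is a chain of at least $k$ steps from $i$ to $j$. Let $i_0\prec\dots\prec i_\ell$ be a longest chain. Taking $k=\ell$ shows that $s_j=0$ unless $j$ is maximal or minimal. Suppose $\ell\ge3$, and take $k=\ell-1$. The index $i_1$ is the bottom of a chain of $k$ steps, but is not the top of one. So the coefficient of $\lambda_{i_1}$ in the sum is negative, although $s_{i_1}=0$. This is a contradiction.
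\end{proof}

We say $G$ has \emph{type} I if $|P_+|=|P_-|=1$, type II if $|P_+|>|P_-|=1$, type III if $|P_-|>|P_+|=1$, and type IV otherwise. In types I and II we write $P_-=\{0\}$.

\begin{lemma}\label{cocycle}
After conjugating $B$ by an element of $1+\fz$, we may assume that $\beta$ vanishes on $\fn$. It vanishes on $\ker s$ too, except in type \textup{I}, where
$$\beta(X)=-\sum_{j\ne0,\infty}a_j(\lambda_j-\lambda_0)(X)\;x_0\otimes p\qquad(X\in\ker s)$$
for some constants $a_j$.
\end{lemma}
\begin{proof}
Regard $\beta$ as a $1$-cocycle $\fg^\circ\to\fz$. Conjugation by $1+\fz$ changes it by an arbitrary coboundary, and preserves (\ref{homog}). The algebra $\ker s$ acts diagonalizably on cochains and trivially on cohomology. So we may assume $\beta$ is equivariant under $\ker s$.

We know that $\beta(\fn_{i\infty})=0$. The weights of $\fz$ are of the form $\lambda_\infty-\frac12(\lambda_k+\lambda_l)$ with $k,l\ne\infty$. So if $\beta(\fn_{ij})\ne0$, then
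$$s=\lambda_\infty-\tfrac12(\lambda_k+\lambda_l+\lambda_j-\lambda_i),$$
and $s_j<0$. But $j$ is not minimal, contrary to (\ref{poset}).

Now let $X\in\ker s$. By equivariance and the cocycle identity, $\beta(X)=\phi\otimes p$ commutes with $\fg^\circ$. So $\phi$ is a combination of those $x_i$, with $i\ne\infty$, for which $\lambda_i=\lambda_\infty$ on $\ker s$. Such an index exists only in type I, and it is then $0$. Finally, $\beta$ vanishes on scalars.
\end{proof}

Outside type I we put $a_j=0$. Note that $\fn$ is now the set of nilpotent elements of $\fg$. If $\fn=0$, then $\beta\ne0$ and $G$ has type I.

Every $x\in\cO$ is uniquely of the form $\nu\sum\delta_ie_i$, with $\nu\in\exp\fn$, $\delta_\infty\in\RR$, and $\delta_i>0$ for $i\ne\infty$. Moreover $C_0=\{\delta_\infty>0\}$, and $\delta_i=x_i$ when $i$ is minimal. Define the \emph{height}
$$t=\delta_\infty\prod_{i\ne\infty}\delta_i^{s_i}+\sum_{j\ne0,\infty}a_j\log(\delta_j/\delta_0),$$
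where the sum is present only in type I. By (\ref{cocycle}), $t$ is $G$-invariant. It increases along $p$, so by (\ref{trans}) its level sets are the $G$-orbits in $\cO$. The connected compact group $K$ acts trivially on this line of orbits, so $S$ preserves $t$. By (\ref{trans}) again,
\begin{equation}\label{graph}
C=\{t>\omega\},
\end{equation}
where $\omega$ is a continuous $\Lambda$-invariant function on $\PP D$. It is bounded, since $\PP D/\Lambda$ is compact. For $C^\pm$ the corresponding functions are constant.

\section{Cusps and flats}

An index $j$ is \emph{flat} if $s_j=a_j=0$. We call $G$ \emph{degenerate} if it has type IV or has a flat index.

Consider a point $x=e+\sum\xi_ie_i+\sum Y_{ij}e_i$ near $e$, and put $\rho_j=\sum_{i\prec j}|Y_{ij}|^2$. Expanding $\nu\sum\delta_ie_i$ gives
$$\delta_j=1+\xi_j-\rho_j+\text{terms of order at least three}.$$
The group $B$ multiplies $\delta_j$ by a positive character. It follows that $\delta_j$ is concave on $\cO$, and that $\delta_j\le x_j$.

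The level set $\{t=\tau\}$ is a graph over $D$. In type I, the quadratic term at $\bar e$ of the function with this graph, in the chart $\xi_0=0$, is
$$\rho_\infty+\sum_{j\ne0,\infty}a_j(\rho_j+\tfrac12\xi_j^2).$$
In the other types it is
$$\rho_\infty+\tau\kappa,\qquad\text{where}\quad\kappa=\sum_{j\ne\infty}s_j(\rho_j+\tfrac12\xi_j^2)+\tfrac12\Big(\sum_{j\ne\infty}s_j\xi_j\Big)^2.$$
By homogeneity these forms decide whether $\{t>\tau\}$ is convex, and whether its boundary is strictly convex in projective space. Since $C^\pm$ are convex, we read off the following.

\begin{itemize}
\item In type I every $a_j\ge0$. If no index is flat, all levels are strictly convex.
\item In type II, $\kappa$ is non-negative and not zero, so $t>0$ on $C$. If no index is flat, the levels $\tau>0$ are strictly convex.
\item In type III, $-2\kappa$ is the variance of the $\xi_j$ for the weights $-s_j$. If no index is flat, the levels $\tau<0$ are strictly convex.
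\item In type IV, $\kappa$ is indefinite as a function of the $\xi_j$. It is positive when $\xi$ is supported at one point of $P_+\setminus\{\infty\}$. It is negative when $\xi\neq0$ is supported on $P_-$ and $\sum s_j\xi_j=0$. So only $\tau=0$ is convex, and $C^-=C=C^+=C_0$.
\end{itemize}

\begin{lemma}\label{flat}
If $j$ is flat, then $\Aut C$ contains $\exp\RR h_j$, and contains $\exp\fn_{ij}$ and $\exp\fn_{jk}$ for all $i,k$. If $j$ is also isolated, then $\Omega$ is conical. If $G$ is degenerate, then every non-empty open subset of $\Fr\Omega$ contains a segment.
\end{lemma}
\begin{proof}
Let $j$ be flat, so that $g_r=\exp(rh_j)\in G$. Define $w(g)=\omega(g\bar e)$ on $S\times\RR_+$. It descends to the compact space $\Lambda\backslash S$. On the half-plane of points $e+(q-1)e_j+(c-1)p$ with $q>0$, the height is $c$. Since $g^{-1}C$ is convex, the function $q\mapsto w(gg_{\log q})$ is convex on $(0,\infty)$. It is bounded, so it is non-increasing. Right translation preserves the finite Haar measure on $\Lambda\backslash S$, so in fact $w(gg_r)=w(g)$ for all $g$ and $r$.

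Now use Mautner's argument. If $\nu$ lies in $\exp\fn_{ij}$ or $\exp\fn_{jk}$, then $g_{-r}\nu g_r\to1$ as $r$ tends to one of $\pm\infty$. By uniform continuity
$$w(g\nu)-w(g)=w(gg_r\cdot g_{-r}\nu g_r)-w(gg_r)\to0.$$
So $w$ is right invariant under the group generated by the $g_r$ and these $\nu$. Its Lie algebra is generated by $h_j$ and the eigenspaces of $\ad h_j$ with non-zero eigenvalue, so it is an ideal of $\fg$. Hence $w|_G$ is also left invariant under this group, which therefore preserves $C$. If $j$ is isolated, then $h_j$ is a projection of rank one, and $C$ splits off the ray through $e_j$.

We have also shown that the graph $\{t=\omega\}$ is a union of segments. In type IV the same holds, since the graph is the $G$-orbit of the orthant $\{\sum_{i\ne\infty}\delta_ie_i\}$. If $x\in\Fr C$ is not on the graph, then $x+\RR_+p\subset\Fr C$. This proves the last statement.
\end{proof}

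\begin{lemma}\label{level}
The group $H$ preserves $t$ on $C^-$. Suppose $G$ is not degenerate. Then $\{t\ge\tau\}/H$ is a solvable cusp, for all large $\tau$ in types \textup{I} and \textup{II}, and for all $\tau<0$ in type \textup{III}.
\end{lemma}
\begin{proof}
The finite group $H/\Lambda$ acts on the interval of $G$-orbits in $C^-$. It preserves the end $t\to\infty$ of $\Omega/\Lambda$, so it preserves the orientation of the interval, and acts trivially.

In non-degenerate type III, $\RR p$ is the only eigenline of $G$. So $H$ preserves $\cO$, and by analyticity it preserves $t$ on all of $\cO$. In each case $H$ acts on $\{t\ge\tau\}$ properly, because $S$ does, and freely, because $H$ is torsion free. The function $t$ is a proper submersion on the quotient, and the boundary is strictly convex.
\end{proof}

\begin{lemma}\label{radial}
In the situation of (\ref{main}), $E$ is equivalent to $\{t\ge\tau\}/H$ for all large $\tau$.
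\end{lemma}
\begin{proof}
Otherwise $\tE/\Lambda$ is a neighborhood of the other end of $\Omega/\Lambda$. Then $\tE$ agrees with $C$ near each point of $\Sigma=\{t=\omega\}$, which is an open subset of $\Fr C$. By \eqref{disj}, $\gamma\Sigma\cap\Sigma=\emptyset$ for $\gamma\notin H$. Let $\phi$ be a supporting functional of $C$ at a point $x\in\Sigma$. Then $\phi(p)>0$.

Let $\gamma\notin H$. The point $\gamma^{-1}x\in\Fr C$ has a convex neighborhood $U$ that misses $\Sigma$, and so $U\cap\cO\subset C$. Hence $\phi\circ\gamma$ supports $\cO$ at this point, which gives $\phi(\gamma p)=0$. If the $\gamma_i$ represent distinct cosets of $H$, the matrix $\big(\phi(\gamma_i^{-1}\gamma_jp)\big)$ is therefore diagonal and invertible. So the vectors $\gamma_jp$ are linearly independent, and $|\Gamma:H|\le n+1$, a contradiction.
\end{proof}

\begin{proposition}\label{cuspidal}
In the situation of (\ref{main}), $E$ is cuspidal if and only if $G$ is not degenerate. In non-degenerate types \textup{I} and \textup{II}, $E$ is equivalent to a solvable cusp in $M$.
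\end{proposition}
\begin{proof}
For non-degenerate $G$, combine (\ref{level}) and (\ref{radial}). Conversely, suppose some $\{t\ge\tau\}/H$ embeds in a solvable cusp $Q$. Developing $Q$ gives a $\Lambda$-invariant proper cone $C_1\supset\{t>\tau\}$. Its closure contains $p$, so by (\ref{trans}) it has the form \eqref{graph}. Thus (\ref{flat}) applies to $C_1$. But $\partial Q$ lifts to an open subset of the frontier of $\PP C_1$ that contains no segment. So $G$ is not degenerate.
\end{proof}

\begin{proof}[Proof of nilpotent ends (\ref{nil})]
If $n\le3$, then $\Lambda$ is the solvable fundamental group of a closed aspherical manifold of dimension at most $2$, so it is virtually abelian. Thus in either case $S$ is nilpotent. By (\ref{diag}) we may assume $G$ is not diagonalizable.

Every root of $\fn$ vanishes on $\ker s$. So $G$ has type I, and all indices other than $0$ and $\infty$ are isolated. None of them is flat, by (\ref{flat}). Now apply (\ref{cuspidal}). Moreover $T$ is abelian, and the torus $K$ is central in the nilpotent group $S$. So $\Lambda\cong\ZZ^{n-1}$.
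\end{proof}

\begin{proof}[Proof of three families (\ref{families})]
Let $\Omega/H$ be the interior of a solvable cusp. Some non-empty open subset of $\Fr\Omega$ contains no segment, so $\Omega$ is not conical. By (\ref{diag}) and (\ref{flat}) we may assume $G$ is neither diagonalizable nor degenerate. It remains to compute the level sets in (\ref{level}).

In type I, (\ref{poset}) shows that each $j\ne0,\infty$ is isolated or satisfies $0\prec j\prec\infty$. It also shows that these indices are pairwise incomparable, and that $\dim\fn_{0j}=\dim\fn_{j\infty}$. Call this dimension $d_j$. For $u\in\fn_{0j}$ and $v\in\fn_{j\infty}$ put $R_j(u)v=[v,u]\in\fn_{0\infty}$. Its norm is given by \eqref{mult}. For $z\in\fn_{0\infty}$ we have
$$vzue_0=z[v,u]e_0=2\langle z,R_j(u)v\rangle e_\infty,\qquad\text{and so}\quad zue_0=(R_j(u)^*z)e_j.$$
If $k\ne j$, then both $\fn_{0k}$ and $\fn_{k\infty}$ kill $ue_0$, by consideration of weights. So $R_j(u)^*$ kills the image of $R_k$, which is the required orthogonality.

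Let $u_j\in\fn_{0j}$ and $Y_j\in\fn_{j\infty}$. The point
$$\exp(z)\exp\Big(\sum u_j\Big)\exp\Big(\sum Y_j\Big)\Big(e_0+\sum\delta_je_j+\delta_\infty e_\infty\Big)$$
has components $u_j$ in $V_{0j}$ and $z$ in $V_{0\infty}$. Its remaining components are
$$x_j=\delta_j+|u_j|^2,\qquad v_j=\delta_jY_j+R_j(u_j)^*z,\qquad y=x_\infty=\delta_\infty+|z|^2+\sum\delta_j|Y_j|^2.$$
So $\{t=\tau\}$ is a translate of (I).

In type II the relations are $0\prec j$ for all $j\ne0$, and $\delta_j=x_j-|u_j|^2$ in the chart $x_0=1$. In type III they are $j\prec\infty$ for all $j\ne\infty$, and $\delta_\infty=y-\sum|v_j|^2/x_j$. After applying an element of $\exp\RR h_\infty$, we obtain (II) and (III).

Finally, $[\Lambda,\Lambda]\subset\exp\fn$, which has class at most $2$ by (\ref{poset}). The last assertion of the theorem is contained in (\ref{diag}) and (\ref{cuspidal}).
\end{proof}

\section{Irreducibility and symmetry}

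In this section we assume the hypotheses of (\ref{main}). Until further notice $G$ is non-diagonalizable and degenerate. By (\ref{flat}) no isolated index is flat, and it follows that $\fn\ne0$.

The connected components $P_\alpha$ of the partially ordered set $P$ give splittings $V=\bigoplus V_\alpha$ and $C_0=\bigoplus C_\alpha$. In type IV we have $C=C_0$. Since $\Gamma$ permutes the irreducible summands of $C$, a finite index subgroup $\Gamma'$ then preserves every $V_\alpha$. In the other types put $\Gamma'=\Gamma$.

\begin{lemma}\label{irred}
In types \textup{I}, \textup{II} and \textup{III}, $\Gamma$ acts irreducibly on $V$. In type \textup{IV}, $\Gamma'$ acts irreducibly on each $V_\alpha$.
\end{lemma}
\begin{proof}
Let $W$ be a non-zero proper $\Gamma'$-invariant subspace of $V$, or of $V_\alpha$ in type IV. It is $G$-invariant, so it contains an eigenvector of $G$. The weights $\lambda_j$ with $j$ maximal remain distinct on $\ker s$. So $W$ contains some $e_j$ with $j$ maximal.

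We will find $x\in C$, and $v\ne0$ in the relative interior of $W\cap\overline C$, such that $t(x+rv)\to\infty$ as $r\to\infty$. This gives a contradiction, as follows. If $\gamma\in\Gamma'$, then $\gamma v$ lies in the same relative interior. So the Hilbert distance from $x+rv$ to $\gamma(x+rv)$ is bounded. By (\ref{radial}), the distance from $x+rv$ to the complement of $\tE$ tends to infinity. Thus $\gamma\tE$ meets $\tE$, and $\Gamma'\subset H$, which is false.

\emph{Types I and II.} Take $x=e+cp\in C$ with $c>0$. Either $j\in P_+$, or $j$ is isolated and $a_j>0$. In both cases $t(x+re_j)\to\infty$, and so $e_j\in\overline C$.

We claim that $x_0=0$ on $W\cap\overline C$. The annihilator of $W$ contains an eigenvector of $G$, hence some $x_i$ with $i$ minimal. If $i\ne0$, then $i$ is isolated and $a_i>0$. Since $\delta_k\le x_k$ for all $k$, the height tends to $-\infty$ on approaching a point with $x_i=0$ and $x_0>0$. But $t$ is bounded below on $C$. This proves the claim.

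Consider the function $t$ in type I, and $t^{1/|s_0|}$ in type II. On $C\cap\{x_0=1\}$ it is concave and bounded below, so it is non-decreasing along half-lines. Any $v$ in the relative interior has the form $\epsilon e_j+v'$ with $\epsilon>0$ and $v'\in W\cap\overline C$. Therefore $t(x+rv)\ge t(x+r\epsilon e_j)\to\infty$.

\emph{Types III and IV.} In type III the set $P$ is connected. In both types, $J=\{j:e_j\in W\}$ is a non-empty proper subset of a component of $P$, and it is closed upwards. The span $V_J$ of the $e_j$ and $V_{jk}$ with $j,k\in J$ lies in $W$.

On $\ker s$, the weight $\lambda_j$ differs from every other weight of $V$. Indeed $s$ has at least three non-zero coefficients, so a coincidence would give $s_k=s_l\ne0$ for some $k\prec l$, contrary to (\ref{poset}). Hence $x_j=0$ on $W$ for $j\notin J$.

Next, $W\cap\overline C=W\cap\overline{C_0}$. In type IV this is clear. In type III, $J$ omits a point of $P_-$, so the continuous function $\chi=\prod_{i\in P_-}x_i^{-s_i}$ vanishes on $W\cap\overline\cO$. The equality follows because $x\mapsto x+\omega\chi p$ carries $C_0$ onto $C$, and $\omega$ is bounded.

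We also have $W\cap\overline{C_0}\subset V_J$. To see this, put $h'=\sum_{j\notin J}h_j$, so that $V_J=\ker h'$. Suppose $v\in W\cap\overline{C_0}$ and $h'v\ne0$. The component of $v$ with the largest eigenvalue of $h'$ lies in $\overline{C_0}$, and every $x_j$ vanishes on it. Taking a top component again, for a generic element of $\fa$, gives a non-zero vector $Ye_i\in V_{ik}\cap\overline{C_0}$. But then the whole line $e^{rY}Ye_i=Ye_i+2r|Y|^2e_k$ lies in $\overline{C_0}$, which is impossible.

The projection $\lim_{r\to\infty}e^{-rh'}$ onto $V_J$ preserves $\overline{C_0}$, and sends $e$ to $v=\sum_{j\in J}e_j$. So $v$ lies in the relative interior of $W\cap\overline C$. Finally $t(e+rv)=(1+r)^b$, where $b=\sum_{j\in J}s_j$. By (\ref{poset}), $b$ is a positive multiple of $\sum_{i\notin J,\,j\in J}\dim\fn_{ij}>0$. Take $x=e+r_0v$ with $r_0$ large.
\end{proof}

\begin{proposition}\label{symm}
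If $G$ is degenerate, then $\Omega$ is symmetric and is not an ellipsoid.
\end{proposition}
\begin{proof}
Let $\cG$ be the identity component of $\Aut C$. It is normalized by $\Gamma'$, so by (\ref{irred}) it acts semisimply on $V$, and is reductive. A homogeneous proper cone with reductive automorphism group is self-dual \cite{V2}. Also $\Omega$ is not an ellipsoid, by (\ref{flat}). So it suffices to show that $\cG$ is transitive on $C$. In type IV this is known.

Otherwise there is a flat index $j$ that is not isolated. By (\ref{flat}), $\ad h_j$ has a non-zero real eigenvalue on the Lie algebra of the reductive group $\cG$. So $\cG$ is not amenable. By Zariski density $S$ normalizes $\cG$, and therefore $\cG$ preserves $C^\pm$. The closure $\cG^+$ of $\cG S$ is connected, contains $G$, and acts properly on $C^+$.

Suppose an orbit of $\cG^+$ in $C^+$ has dimension $n$. Then it is a $G$-orbit, so $G$ is cocompact in $\cG^+$. Thus $\cG^+$ has an amenable lattice $\Lambda\times\ZZ$, and is amenable. This is impossible since it contains $\cG$. So the orbits are open, and $\cG^+$ is transitive on $C^+$. As it preserves $C^-$, we get $C^-=C=C^+$ and $\cG=\cG^+$.
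\end{proof}

We now drop the assumptions on $G$.

\begin{lemma}\label{converse}
Suppose $\Omega$ is symmetric and is not an ellipsoid. Then $G$ is non-diagonalizable and degenerate, and $\exp\fn$ is a maximal unipotent subgroup of $\Aut C$. Each irreducible factor of $\Omega$ has rank $2$ or $3$.
\end{lemma}
\begin{proof}
The group $\Aut C$ has finite index in an algebraic group, so it contains $S$. The triangular algebra $\fg$ therefore lies in an Iwasawa subalgebra $\fa'\oplus\fn'$ of dimension $n+1$ \cite[Ch.~I]{V1}. Since $\Omega$ is neither conical nor an ellipsoid, $\dim\fn'\ge2$, and so $\fg\cap\fn'\ne0$. If $\fn'\not\subset\fg$, then $\fg$ maps onto $\fa'$. An element mapping to the positive chamber then has positive trace on $\fg$, contrary to unimodularity. So $G$ is not diagonalizable, and $\fn=\fn'$. A factor of rank $k$ contributes a summand of class $k-1$ to $\fn'$, so $k\le3$ by (\ref{poset}).

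Suppose $G$ is not degenerate. In type I, the cone $C=C^+$ is bounded in part by a strictly convex level set. Among symmetric domains only ellipsoids have this property. In types II and III, the space of vectors killed by $\fn$ has dimension $|P_+|$, while $\dim V/\fn V=|P_-|\ne|P_+|$. But for a symmetric cone both dimensions equal the number of irreducible factors.
\end{proof}

\begin{proof}[Proof of amenable ends (\ref{main})]
If $G$ is diagonalizable or non-degenerate, then (1) holds by (\ref{diag}) or (\ref{cuspidal}), and (2) fails by (\ref{converse}). Otherwise (1) fails by (\ref{cuspidal}), and (2) holds by (\ref{symm}). The ranks are given by (\ref{converse}).

Suppose (2) holds and $\Omega$ is irreducible. Then $\Omega=\Omega_\KK$, and its group of projective automorphisms is simple of real rank $2$. By (\ref{irred}) the Zariski closure of $\Gamma$ is reductive, so its Lie algebra is invariant under a Cartan involution \cite{Mos}. This algebra contains $\fn$, hence also an opposite maximal nilpotent subalgebra. So $\Gamma$ is Zariski dense.

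The centre of $\fn$ is $[\fn,\fn]$, so the proof of (\ref{poset}) gives $N=\exp\fn$. Thus $\Gamma$ contains a lattice in a non-trivial horospherical subgroup. Benoist and Miquel \cite{BM}, completing work of Oh, proved that a discrete Zariski dense subgroup with this property, in a simple real algebraic group of real rank at least $2$, is an arithmetic lattice.
\end{proof}

\section{Examples}

This section proves (\ref{sharp}).

\medskip\noindent\emph{Non-nilpotent cusps.}
For $n=4$, take (II) or (III) with $r=2$, $d_1=d_2=1$ and $a_1=a_2=\frac12$. The corresponding group $T$ is $\RR^2\rtimes\RR$ with opposite roots. This is the group Sol, which has lattices.

For $n\ge5$, let $z\in\RR^{n-4}$ and take
$$y=|z|^2+\frac{(v-uz_1)^2}{x-u^2}-\log(x-u^2).$$
This hypersurface is preserved by the Heisenberg group of lower-triangular unipotent matrices, acting by congruence on
$$\begin{pmatrix}1&u&z_1\\u&x&v\\z_1&v&y\end{pmatrix}.$$
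It is also preserved by the flow $(u,v,x,y)\mapsto(e^ru,e^rv,e^{2r}x,y-2r)$, and by the parabolic translations in the remaining $z_i$. The group so generated is simply transitive. The Hessian is positive definite at $u=v=z=0$, $x=1$, and hence everywhere. There is a lattice $(\mathrm{Heis}(\ZZ)\rtimes\ZZ)\times\ZZ^{n-5}$, where $\ZZ$ acts by a hyperbolic matrix. This proves (1).

\medskip
Parts (2) and (3) use ping-pong. Let $H$ be the holonomy of a solvable cusp, with height $t$ on $\cO$. In the diagonal case we now take $\cO$ to be the positive orthant, and $t=\prod x_j^{a_j}/x_0$. Let $\cE=\{t\ge\tau\}$, with $\tau$ large enough that $H$ preserves $t$ there.

\begin{lemma}\label{pingpong}
Let $\sigma\in\SL^\pm V$ be an involution, and let $U\supset\cE$ be a cone. Suppose that $U\cup\sigma U$ lies in a proper cone, that $\sigma U\subset\cO\setminus\cE$, and that $g\sigma U\subset U$ for $1\ne g\in H$. Then $\langle H,\sigma\rangle\cong H*\ZZ_2$ is discrete and preserves a properly convex domain $\Omega$. For each torsion-free subgroup $\Gamma$ of finite index, $\{t\ge\tau+1\}/(H\cap\Gamma)$ is an end of $\Omega/\Gamma$.
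\end{lemma}
\begin{proof}
A reduced word that involves $\sigma$ sends $\cE$ into $H\sigma U\subset\cO\setminus\cE$. So the group is a free product and is discrete. The orbit of $\cE$ lies in $(U\cup\sigma U)\cap\cO$. Let $\Omega$ be the interior of its convex hull. The set $\{t\ge\tau+1\}$ is closed in $\Omega$, and by cocompactness it is at positive distance from $\Omega\setminus\cE$. So its translates are disjoint and locally finite.
\end{proof}

\noindent\emph{Every cusp occurs.}
Let $C_1=\{t>\tau_0\}$ be bounded by a strictly convex level set, with $\tau_0<\tau$. Choose a functional $\phi$ cutting off a small cap $C_1\cap\{\phi\ge0\}$ near a point of this level set. The cap should miss $\cE$ and its own non-trivial translates under $H$. Choose $v$ in the cap with $\phi(v)=1$, and put
$$\sigma x=x-2\phi(x)v,\qquad U=C_1\cap\{\phi\le0\}.$$
Then $\sigma U$ lies in the cap, so (\ref{pingpong}) applies, with $\Gamma=H*\sigma H\sigma$.

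The reflection $\sigma$ permutes the irreducible summands of the resulting cone. So $v$ lies in the span of one summand, or of two one-dimensional summands. The group $T$ preserves each of these spans, by Zariski density, and $Tv$ spans $V$. So $\Omega$ is irreducible. This proves (2).

\medskip\noindent\emph{A cusp that does not embed.}
Take the $4$-dimensional example of type III, with $H$ a lattice in Sol. Here $\cO=\{x_1,x_2>0\}$ and
$$t=(y-v_1^2/x_1-v_2^2/x_2)/\sqrt{x_1x_2}.$$
The functionals $x_i'=(x_1+x_2+y+v_i)/3$ are positive on $\overline{C_0}\setminus0$. Let $\sigma$ exchange $x_i$ with $x_i'$ for $i=1,2$, and fix $y$. Then $\sigma$ fixes the point $e\in C_0$ where $x_i=y=1$ and $v_i=0$. It maps $\overline{C_0}\setminus0$ into $\cO$, and preserves $\psi=x_1+x_2+x_1'+x_2'$.

In the sphere of rays, let $U$ be a compact neighborhood of $Z=\overline{C_0}\setminus\cO$ such that $\sigma U\subset\cO$ and $\psi>0$ on $U$. For large $\tau$ we have $\cE\subset U$ and $\cE\cap\sigma U=\emptyset$. The $H$-translates of $\sigma U$ have bounded height and leave every compact subset of $\cO$, so they accumulate only on $Z$. Since $H$ is residually finite, (\ref{pingpong}) applies after replacing $H$ by a subgroup of finite index.

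Let $\Gamma$ be the kernel of a homomorphism $H*\ZZ_2\to\ZZ_2$ that is non-trivial on both factors. It is torsion free, and contains an element $\gamma=\sigma g$ with $g\in H$. The domain $\Omega$ is irreducible, because $G$ has only one eigenline. The end given by (\ref{pingpong}) is cuspidal.

Suppose it were equivalent to a solvable cusp in $\Omega/\Gamma$. A lift of this cusp would be convex and contain some $\{t\ge\tau'\}$. The convex hull of that set is $G$-invariant, and has $e_1$ and $e_2$ in its closure. So it contains $C_0$. As $e\in C_0\cap\gamma C_0$, the lift would be $\gamma$-invariant. But $H\cap\Gamma$ and its conjugate by $\gamma$ generate a free product, which is not virtually solvable. This proves (3).

\medskip\noindent\emph{The four exceptions.}
Give the Hermitian $3\times3$ matrices over $\KK$ their standard rational structure. Let $\mathbf G$ be the identity component of the $\QQ$-group of linear maps that preserve the determinant. Let $w$ reverse the order of the rows and of the columns. Put $\theta(g)=w(g^*)^{-1}w$, where the adjoint is taken for the trace form.

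The involution $\theta$ preserves the standard minimal real parabolic $\mathbf P$, and exchanges the two maximal parabolics that contain it. Twist $\mathbf G$ by $\theta$ over $\QQ(\sqrt2)$. This does not change the real points. In the new $\QQ$-form, $\mathbf P$ is rational and the two maximal parabolics are not, so the $\QQ$-rank is one. By reduction theory \cite{Bor}, a torsion-free arithmetic quotient of $\Omega_\KK$ has an end whose holonomy lies in $\mathbf P(\RR)$. This group is amenable, which proves (4).\qed

\end{document}
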